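\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\ $\square$\bigskip}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\begin{document}

\begin{center}
{\LARGE CLASS NUMBER BOUNDS FOR QUASI-HOPF ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We extend the theorems of Pyber and of H\'ethelyi--K\"ulshammer on the class number of a finite group to weakly group-theoretical fusion categories and quasi-Hopf algebras. Such a category with $r$ simple objects has dimension at most $\exp(r^{1+o(1)})$, and the primes dividing its dimension are at most $r^{2+o(1)}$. The previous general bound for both was doubly exponential in $r$. The exponent $2$ is best possible, and in the solvable case we obtain the sharp inequality $r\ge 2\sqrt{p-1}$. We use the Drinfeld center to find the representation category of a large finite group inside the given category.

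\bigskip
\noindent Keywords: fusion category -- quasi-Hopf algebra -- quantum double -- conjugacy class -- Landau's theorem.
\end{quote}

\section{Introduction}

A classical theorem of Landau \cite{Lan} bounds the order of a finite group $G$ in terms of the number $k(G)$ of its irreducible representations. The bound is doubly exponential, and Brauer's third problem \cite{Bra} asks for a substantially better one. Pyber \cite{Pyb} answered this with $|G|\le\exp(k(G)^{1+o(1)})$; see \cite{Kel,Jai,BMT} for refinements. For a prime $p$ dividing $|G|$ one has $k(G)\ge2\sqrt{p-1}$, due to H\'ethelyi and K\"ulshammer \cite{HK} for solvable groups and to Mar\'oti \cite{Mar} in general.

In this note we take up the same two problems for a semisimple quasi-Hopf algebra, or a fusion category, of integer dimension $D$ with $r$ simple objects. Landau's theorem was extended to this setting by Etingof, Nikshych and Ostrik \cite[Section~8]{ENO}, and the bound which results is again of the form $D\le2^{2^r}$, cf.~\cite{BR}. Related extremal questions for doubles of finite groups are studied in \cite{Eti,She}. We show that if the category is weakly group-theoretical then
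\begin{equation}\label{main}
r\ge\delta\,\frac{\log D}{(\log\log D)^{3+\epsilon}},\qquad\qquad
r\ge c\,\frac{\sqrt p}{(\log p)^6}\quad\text{for all primes }p\mid D,
\end{equation}
where $\delta>0$ depends only on $\epsilon>0$ and $c>0$ is absolute. We also obtain $r\ge2\sqrt{p-1}$ for solvable categories. The hypothesis holds in all known examples of integer dimension. Whether it always holds is Question~2 of \cite{ENO:wea}, which we do not address.

The obstacle is that Landau's argument uses only the class equation, whereas its improvements rest on normal subgroups and on the classification of finite simple groups. A weakly group-theoretical category is built from groups only up to Morita equivalence, and this does not preserve $r$: already $\Rep(G)$, with $r=k(G)$, is Morita equivalent to the category of $G$-graded vector spaces, with $r=|G|$. We therefore describe the category itself, rather than its Morita class, as the equivariant objects for an action of a single finite group. The price is that the category acted upon has a decomposable unit.

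The group comes from a Tannakian subcategory of the Drinfeld center. This use of the center goes back to \cite{DGNO,ENO:wea}, and we rely on Natale's description \cite{Nat} of what is left when a maximal such subcategory is removed. These results are collected in the Preliminaries. In Section~2 we count simple objects and find a fusion subcategory $\Rep(F)$ with $D\le r^2|F|^3$. Section~3 gives the bound on the dimension and its form for quasi-Hopf algebras. Section~4 treats the prime divisors, where a further argument is needed for primes which do not divide $|F|$.

\subsection*{Preliminaries}

We work over $\C$ and refer to \cite{EGNO} for fusion categories. The {\em rank} is the number of isomorphism classes of simple objects, and {\em dimension} means the Frobenius--Perron dimension $\FPdim$. For the modules over a semisimple quasi-Hopf algebra $H$ the latter is $\dim H$. A fusion category is {\em pointed} if its simple objects are invertible.

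Following \cite{ENO:wea}, a fusion category is {\em weakly group-theoretical} if it is Morita equivalent to one obtained from vector spaces by successive extensions graded by finite groups. It is {\em solvable} if these groups can be taken cyclic. Both classes are closed under passing to the center $\CZ(\CC)$ and to fusion subcategories, and $\Rep(G)$ is solvable if and only if $G$ is \cite[Propositions~4.1, 4.5]{ENO:wea}. Every fusion category of dimension $p^aq^b$, with $p,q$ prime, is solvable \cite[Theorem~1.6]{ENO:wea}.

A {\em multi-fusion} category $\CM$ is defined in the same way as a fusion category, except that the unit is a sum $\bigoplus_{x\in X}1_x$ of simple objects. Then $\CM$ is the direct sum of the $\CM_{xy}=1_x\otimes\CM\otimes1_y$, and each $\CM_{xx}$ is a fusion category. The condition $\CM_{xy}\ne0$ is an equivalence relation on $X$, and $\CM$ is the direct sum of the tensor categories attached to its classes. If there is only one class then \cite[Theorem~2.5.1]{KZ}
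\begin{equation}\label{corner}
\CZ(\CM)\simeq\CZ(\CM_{xx})
\end{equation}
as braided categories, for each $x\in X$.

Let $\CC$ be a fusion category and $\Rep(G)\subset\CZ(\CC)$ a Tannakian subcategory, i.e.\ one with its usual symmetric braiding. We do not assume that it embeds in $\CC$. The algebra $R$ of functions on $G$ is a commutative separable algebra in $\CZ(\CC)$, on which $G$ acts by translations. The category $\CC_R$ of $R$-modules in $\CC$ is multi-fusion under $\otimes_R$, and $G$ acts on it by tensor autoequivalences. The functor $Y\mapsto Y\otimes R$ is a tensor equivalence
\begin{equation}\label{descent}
\CC\simeq(\CC_R)^G
\end{equation}
onto the category of equivariant objects \cite[Section~4.2]{DGNO}. Let $\CB$ be the category of $R$-modules in the centraliser of $\Rep(G)$ in $\CZ(\CC)$; these are the local $R$-modules in $\CZ(\CC)$. It is a non-degenerate braided fusion category, and
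\begin{equation}\label{center}
\CZ(\CC_R)\simeq\CB,\qquad \FPdim\,\CB=(\FPdim\,\CC)^2/|G|^2.
\end{equation}
The braided equivalence here is due to Schauenburg \cite{Sch}; see also \cite[Section~3]{DMNO}.

When $\Rep(G)$ is maximal among Tannakian subcategories, $\CB$ is called the {\em core} of $\CZ(\CC)$. Natale's theorem \cite[Theorem~1.1]{Nat} says that the core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed braided category and an Ising category.

If a group $F$ acts on a finite set $V$, we write $n(F,V)$ for the number of orbits.

\section{Counting simple objects through the center}

Let $\CC$ be a fusion category of rank $r$ and dimension $D$. Fix a Tannakian subcategory $\Rep(G)\subset\CZ(\CC)$ and put $\CM=\CC_R$, with unit $\bigoplus_{x\in X}1_x$. The action of $G$ permutes the $1_x$. We choose $x\in X$, denote its stabiliser by $F$, and put $\CA=\CM_{xx}$. Thus $F$ acts on $\CA$ by tensor autoequivalences.

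\begin{lemma}\label{structure}
The group $G$ is transitive on $X$, and all the components $\CM_{yz}$ are non-zero. Moreover $\CZ(\CA)\simeq\CB$ and $D=|G|\,\FPdim\,\CA$.
\end{lemma}
\begin{proof}
The endomorphisms of the unit of $\CM$ are the functions on $X$. By (\ref{descent}) the $G$-invariant ones are the endomorphisms of the unit of $\CC$, namely the scalars. Hence $G$ is transitive.

If some $\CM_{yz}$ were zero, then $\CM$ would be a direct sum of two non-zero tensor categories, and so would its center. But the unit of $\CB$ is simple, so (\ref{center}) excludes this. Now (\ref{corner}) and (\ref{center}) give $\CZ(\CA)\simeq\CB$. Comparing dimensions, $(\FPdim\,\CA)^2=D^2/|G|^2$.
\end{proof}

\begin{propos}\label{count}
Let $a$ be the number of $F$-orbits on the simple objects of $\CA$, and $b=|F\backslash G/F|$. Then $\CC$ has a fusion subcategory equivalent to $\Rep(F)$, and
\begin{equation}\label{rank}
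r\ge k(F)+(a-1)+(b-1).
\end{equation}
\end{propos}
\begin{proof}
We identify $\CC$ with $\CM^G$. Every object of $\CM$ decomposes canonically according to the $G$-orbits of its simple summands, and an equivariant structure respects this decomposition. So, as a linear category, $\CM^G$ has one direct summand for each $G$-orbit of simple objects of $\CM$. The summand for the orbit of $Y$ is non-zero, since it contains the induced object $\bigoplus_{g\in G}g(Y)$.

A simple object of $\CM$ lies in a unique $\CM_{yz}$. This defines an equivariant map from the simple objects to $X\times X$, which is onto by Lemma~\ref{structure}. Since $X=G/F$, there are $b-1$ orbits on $X\times X$ off the diagonal, and at least $b-1$ orbits of simple objects above them. The $G$-orbits above the diagonal correspond to the $F$-orbits of simple objects of $\CM_{xx}$, so there are $a$ of them.

One of these $a$ orbits is $\{1_y\}_{y\in X}$. The equivariant objects supported on it are closed under tensor products and duals, and they are the $G$-equivariant vector bundles on $X$. Explicitly, $1_x$ is $F$-equivariant as a summand of the unit, and $\mathrm{Hom}(1_x,\ )$ is a tensor equivalence from this subcategory to $\Rep(F)$. This orbit therefore contributes $k(F)$ simple objects to $\CC$, and every other orbit contributes at least one.
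\end{proof}

So far $\CC$ was arbitrary. For the next step we need to know that the simple objects of $\CA$ are small.

\begin{propos}\label{large}
Let $\CC$ be weakly group-theoretical and $\Rep(G)$ maximal. Then $\CA$ is pointed, its simple objects form an abelian group $A$ on which $F$ acts by automorphisms, and
\begin{equation}\label{cube}
D=|G|\,|A|\le ab\,|F|^3\le r^2|F|^3 .
\end{equation}
If $\CC$ is solvable then so is $G$.
\end{propos}
\begin{proof}
Natale's theorem applies to $\CZ(\CC)$, and we first exclude an Ising factor in $\CB\simeq\CZ(\CA)$. The dimension $D/|G|$ of $\CA$ is rational, hence an integer. So $\CA$ and $\CB$ have unique spherical structures with positive dimensions \cite[Propositions~8.23, 8.24]{ENO}. Consider the Gauss sum $\sum_Yd_Y^2\theta_Y$ over the simple objects of $\CB$, where $d$ is the dimension and $\theta$ the twist. As $\CB$ is a center, the sum is positive \cite[Theorem~1.2]{Mug}.

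Gauss sums are multiplicative in Deligne products. For a non-degenerate pointed category the phase is an eighth root of unity, by Milgram's formula. An Ising category has simple objects of dimensions $1,1,\sqrt2$ and twists $1,-1,\zeta$, with $\zeta$ a primitive sixteenth root of unity \cite[Appendix~B]{DGNO}, so its Gauss sum is $2\zeta$. The product of two such sums cannot be positive. Hence $\CB$ is pointed.

Each simple object of $\CA$ is a summand of the image of a simple object under the forgetful functor $\CZ(\CA)\to\CA$. These images are invertible. Thus $\CA$ is pointed, and $A$ is a quotient of the abelian group of simple objects of $\CB$. Lemma~\ref{structure} now gives $D=|G||A|=|F||X||A|$.

The group $F$ has $a$ orbits on $A$ and $b$ orbits on $X$, so $|A|\le a|F|$ and $|X|\le b|F|$. Also $a,b\le r$ by (\ref{rank}). This proves (\ref{cube}). Finally, if $\CC$ is solvable then so are $\CZ(\CC)$ and its subcategory $\Rep(G)$.
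\end{proof}

For example, if $\CC$ is group-theoretical then its center is the category of modules over a twisted double $D^\omega(G)$. This contains $\Rep(G)$ with $|G|=D$, so $A$ is trivial and (\ref{cube}) improves to $D\le r|F|^2$. The two categories compared in the Introduction are the extreme cases $F=G$ and $F=1$.

\section{Dimension of a quasi-Hopf algebra}

Let $L(r)$ be the largest order of a finite group with at most $r$ conjugacy classes. Let $L_w(r)$ be the largest dimension of a weakly group-theoretical fusion category of rank at most $r$. We can now see that their logarithms have the same order of growth.

\begin{corol}\label{landau}
We have $L(r)\le L_w(r)\le r^2L(r)^3$. For each $\epsilon>0$ there is $\delta>0$ such that every weakly group-theoretical fusion category of rank $r$ and dimension $D\ge16$ obeys
\[ r\ge\delta\,\frac{\log D}{(\log\log D)^{3+\epsilon}}. \]
If it is solvable, or if $D$ is a prime power, then respectively
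\[ r\ge\delta\,\frac{\log D}{\log\log D},\qquad\qquad
r\ge\delta\,\frac{\log D\,\log\log D}{\log\log\log D}. \]
\end{corol}
\begin{proof}
The lower bound for $L_w$ comes from the categories $\Rep(G)$. The upper bound is (\ref{cube}), since $k(F)\le r$.

The three displayed inequalities are known with $r,D$ replaced by $k(F),|F|$, for a sufficiently large finite group $F$ which is respectively arbitrary \cite{BMT}, solvable \cite{Kel} or nilpotent \cite{Jai}. Our $F$ is of the required kind in each case, by Proposition~\ref{large} and because $|F|$ divides $D$.

By decreasing $\delta$ we may suppose that $D$ is large and that $r\le D^{1/4}$. Then (\ref{cube}) gives $D^{1/6}\le|F|\le D$. Replacing $|F|$ by $D$ therefore changes each right hand side by a bounded factor, and $r\ge k(F)$ completes the proof.
\end{proof}

The exponential cannot be removed. For each odd prime $p$ there is a group of order $p^p$ with fewer than $p^3$ classes \cite{KL}. Consequently
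\[ \tfrac13-o(1)\le\frac{\log\log L_w(r)}{\log r}\le1+o(1). \]
Since $r\le L(r)$, Corollary~\ref{landau} also gives $L(r)\le L_w(r)\le L(r)^5$. Closing the remaining gap is thus exactly the same problem as it is for finite groups.

We call a semisimple quasi-Hopf algebra weakly group-theoretical if its category of modules is so. In these terms the result reads as follows.

\begin{corol}
Let $H$ be a weakly group-theoretical semisimple quasi-Hopf algebra with $r$ irreducible representations. Then $H$ has a quotient which is twist equivalent to a group algebra $\C F$, with $|F|\ge(r^{-2}\dim H)^{1/3}$. For each $\epsilon>0$, both $\dim H$ and the number of irreducible representations of the quantum double $D(H)$ are at most $\exp(C_\epsilon\,r(\log r)^{3+\epsilon})$, where $C_\epsilon$ depends only on $\epsilon$.
\end{corol}
\begin{proof}
The fusion subcategory $\Rep(F)$ consists of the modules over the quotient of $H$ by the common annihilator of its objects. This quotient is a quasi-Hopf algebra. It is twist equivalent to $\C F$, since a finite-dimensional quasi-Hopf algebra is determined up to twisting by its tensor category of modules \cite[Chapter~5]{EGNO}. The bounds on $|F|$ and $\dim H$ are (\ref{cube}) and Corollary~\ref{landau}. The modules over $D(H)$ form the center of the category of $H$-modules \cite{Maj}. This has dimension $(\dim H)^2$, and its rank is no larger.
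\end{proof}

In particular this applies, with no further hypothesis, to all semisimple Hopf and quasi-Hopf algebras of dimension $p^aq^b$.

\section{Prime divisors of the dimension}

A prime dividing $D$ need not divide $|F|$. It may enter only through the index $|G:F|$, and we have no useful control of $k(G)$. The following lemma works instead with $k(F)$ and the number of double cosets. It is a variant of the second moment estimate for fixed points of permutation groups, cf.~\cite{DFG}. We write $\gamma(S)$ for the least order of the centraliser of an element in a finite group $S$.

\begin{lemma}\label{moment}
Let $\Gamma$ be a finite group, $F$ a subgroup and $S$ a normal subgroup. Then
\[ \gamma(S)\le|F\backslash\Gamma/F|\;k(F)\;|F:F\cap S|^2. \]
\end{lemma}
\begin{proof}
Put $E=F\cap S$ and $m=|F:E|$. For a conjugacy class $K$ of $S$ put $w_K=|K\cap E|/|E|$. The $w_K$ add up to $1$, and at most $k(E)$ of them are non-zero. An element of $K$ has $w_K|S|/|K|$ fixed points on $S/E$. Counting the orbits of $E$ on $S/E$ by averaging fixed points, and using the Cauchy--Schwarz inequality,
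\[ |E\backslash S/E|=\sum_K\frac{|S|}{|K|}\,w_K^2\ge\frac{\gamma(S)}{k(E)}. \]
Each class of $F$ contained in $E$ splits into at most $m$ classes of $E$, so $k(E)\le m\,k(F)$.

Next suppose $s'=fsf'$ with $s,s'\in S$ and $f,f'\in F$. Then $ff'\in E$, so $s'\in E(fsf^{-1})E$, and this double coset depends only on the coset $Ef$. Thus each double coset of $F$ contains at most $m$ of the double cosets of $E$ in $S$, and $|E\backslash S/E|\le m\,|F\backslash\Gamma/F|$.
\end{proof}

\begin{lemma}\label{simple}
There is $c_1>0$ such that, for every non-abelian finite simple group $T$ and every prime $p$ dividing $|T|$,
\[ \frac{\gamma(T)}{|\Out(T)|^2}\ge c_1\frac{p}{(\log p)^5}. \]
\end{lemma}
\begin{proof}
We use the classification, and may disregard finitely many groups. Centralisers in $S_n$ have order at least $n-1$. So for $T=A_n$ we have $\gamma(T)\ge(n-1)/2$, while $|\Out(T)|\le4$ and $p\le n$.

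Let $T$ be of Lie type. It is the derived group of $\mathbf G^\sigma$, where $\mathbf G$ is a simple algebraic group of adjoint type and rank $\ell$, and $\sigma$ is a Steinberg endomorphism. Let $q\ge\sqrt2$ be the absolute value of the eigenvalues of $\sigma$ on the character lattice, and put $Q=q^\ell$. We may suppose that $Q$ is large. The index of $T$ in $\mathbf G^\sigma$ is at most $\ell+1$. Both $\ell$ and $|\Out(T)|=O(\ell\log q)$ are $O(\log Q)$.

Fulman and Guralnick \cite[Section~6]{FG} show that every centraliser in $\mathbf G^\sigma$ has order at least an absolute positive constant times $q^\ell/(\ell(1+\log_q\ell))$. It follows that $\gamma(T)/|\Out(T)|^2$ is at least a positive constant times $Q/(\log Q)^5$.

It remains to check that $p\le16Q$. This is clear in the defining characteristic. Otherwise $p$ divides the order of a maximal torus of $\mathbf G^\sigma$. For the Suzuki and Ree groups $\ell\le4$, and this order is at most $(q+1)^\ell\le16Q$. In the other cases $q$ is an integer, and the order is the value at $q$ of a product of cyclotomic polynomials of total degree $\ell$. So for some $e$ with $\varphi(e)\le\ell$ we have
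\[ p\le\Phi_e(q)\le q^{\varphi(e)}\prod_{i\ge1}(1-2^{-i})^{-1}<4Q, \]
as required.
\end{proof}

We also need two results of Mar\'oti \cite[Theorems~1.1, 2.1]{Mar}. The first is that $k(F)\ge2\sqrt{p-1}$ when $p$ divides $|F|$. The second is that
\begin{equation}\label{coprime}
k(F)+n(F,V)-1\ge2\sqrt{p-1}
\end{equation}
when $p\nmid|F|$ and $V$ is a faithful irreducible $\mathbb F_pF$-module. Then (\ref{coprime}) holds for every non-zero finite $\mathbb F_pF$-module with $p\nmid|F|$, since passing to an irreducible submodule, and to the quotient of $F$ acting faithfully on it, does not increase the left hand side.

\begin{propos}\label{primes}
There is an absolute constant $c>0$ with the following property. If $\CC$ is a weakly group-theoretical fusion category of rank $r$, and $p$ is a prime dividing its dimension, then
\[ r\ge c\,\frac{\sqrt p}{(\log p)^6}. \]
If $\CC$ is solvable then $r\ge2\sqrt{p-1}$.
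\end{propos}
\begin{proof}
We use the notation of Proposition~\ref{large}, so $p$ divides $|G||A|$. If $p$ divides $|F|$ then $r\ge k(F)\ge2\sqrt{p-1}$. Suppose from now on that it does not.

If $p$ divides $|A|$, let $V$ be the subgroup of elements of $A$ of order dividing $p$. Then $a\ge n(F,V)$, so (\ref{rank}) and (\ref{coprime}) give $r\ge2\sqrt{p-1}$.

We are left with $p\mid|G|$. Let $M$ be the largest normal subgroup of $G$ of order prime to $p$, and $S=N/M$ a minimal normal subgroup of $G/M$. The order of $S$ is divisible by $p$.

Suppose first that $S$ is abelian, hence an $\mathbb F_pF$-module under conjugation. Then $F\cap N\subset M$, because $N/M$ is a $p$-group. If $y'=fyf'$ with $y,y'\in N$ and $f,f'\in F$, then $ff'\in F\cap N$ and so $y'M=fyf^{-1}M$. Thus representatives of different $F$-orbits on $S$ lie in different double cosets, and $b\ge n(F,S)$. Once more (\ref{rank}) and (\ref{coprime}) give $r\ge2\sqrt{p-1}$. When $\CC$ is solvable so is $G$, and there is no other case.

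Finally let $S=T^t$, with $T$ non-abelian simple of order divisible by $p$. We may suppose that $r\le p$. Let $\Gamma$ and $\bar F$ be the images of $G$ and $F$ in $\Aut(S)=\Aut(T)\wr S_t$, and let $P$ be the image of $F$ in $S_t$. Then $S$ is a normal subgroup of $\Gamma$. Numbers of classes and of double cosets do not increase in a quotient, so $k(\bar F)$, $k(P)$ and $|\bar F\backslash\Gamma/\bar F|$ are all at most $r$.

Let $d\ge4$ be least such that $P$ has no alternating composition factor of degree greater than $d$. By \cite[Corollary~1.5]{Mar:pri},
\[ |P|\le d!^{(t-1)/(d-1)}\le d^{\,t}. \]
To bound $d$, suppose $d\ge5$ and let $j$ be largest such that the first $j$ odd primes have sum at most $d$. Then $d=O(j^3)$. Products of disjoint cycles of these prime lengths give $2^j$ different element orders in $A_d$. Every element order of a composition factor occurs in $P$, so $2^j\le k(P)\le p$. Hence $d=O((\log p)^3)$ in all cases.

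Now $|\bar F:\bar F\cap S|\le|\Out(T)|^t|P|\le(d\,|\Out(T)|)^t$ and $\gamma(S)=\gamma(T)^t$. Lemma~\ref{moment} gives
\[ \gamma(T)^t\le r^2\,(d\,|\Out(T)|)^{2t}. \]
Taking $t$-th roots and using Lemma~\ref{simple},
\[ c_1\frac{p}{(\log p)^5}\le\frac{\gamma(T)}{|\Out(T)|^2}\le r^2d^2=O\bigl(r^2(\log p)^6\bigr), \]
which implies the stated bound.
\end{proof}

This completes the proof of (\ref{main}). To see how close the second bound is to the truth, take the Frobenius group of order $pe$, where $e\mid p-1$. Its representation category is solvable of rank $e+(p-1)/e$. So $r=2\sqrt{p-1}$ is attained whenever $p-1$ is a square. By the Bombieri--Vinogradov theorem there are infinitely many primes $p$ for which one can take $e=p^{1/2-o(1)}$, so the exponent $1/2$ cannot be improved.

We have not decided whether the sharp inequality holds without solvability. It does not follow from (\ref{rank}) alone: for $G=PSL_2(11)$ and $F=A_5$ one has $k(F)+b-1=6<2\sqrt{10}$. One would have to count the projective representations of the stabilisers in Proposition~\ref{count}, of which we kept only one for each orbit other than that of the unit. Note also that Proposition~\ref{count} holds for every fusion category, and bounds both $|G|$ and the rank of $\CA$ in terms of $r$. An extension of Corollary~\ref{landau} beyond the weakly group-theoretical case therefore depends only on bounding the dimensions of the simple objects of $\CA$.

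\end{document}
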